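\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\hg}{\mathrm{ht}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\sub}{\mathrel{\rhd}}
\newcommand{\subeq}{\mathrel{\unrhd}}
\newcommand{\enc}{\succsim}

\title{Termination-preserving relations on terms\\ and Jouannaud's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A terminating rewrite relation remains terminating when the proper subterm relation or strict encompassment is added to it. Jouannaud asked whether these two relations are maximal with this property, the first one among the relations closed under substitution. We answer both questions for every signature. The first answer is positive except for signatures having exactly one constant and some other symbol. The second one is negative for exactly three kinds of signatures, which include all finite signatures with a symbol of arity at least two. When ground terms exist, we describe all maximal extensions of encompassment by means of ground reducibility.
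\end{abstract}

\section{Introduction}

Many arguments in rewriting theory proceed by Noetherian induction along a terminating rewrite relation. The induction hypothesis is often needed for more terms than the reducts of the given one. Criteria for conditional rewriting use it on subterms, and correctness proofs for completion use it on generalisations of subterms~\cite{DJ90,BN98}. One therefore enlarges the rewrite relation, and has to know that the result still terminates.

Termination of a union is classically derived from a commutation property. The basic criterion is due to Bachmair and Dershowitz~\cite{BD86}. It has been weakened by Doornbos and von Karger~\cite{DK98}, and treated in extensions of Kleene algebra by Struth~\cite{Str06}. It applies to the proper subterm relation and to strict encompassment, whatever the rewrite relation is. Criteria of this kind are only sufficient, and do not tell how much more could be added. This question was raised by Jouannaud in 1991, and is Problem~29 in the RTA list of open problems~\cite{DJK91}. We know of no earlier solution.

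The purpose of this article is to solve it. The answer depends on the signature, and we determine it in all cases. The proofs are elementary. Apart from standard facts on terms, they use only semantic labelling~\cite{Zan95} and the recursive path order~\cite{Der82}, and these only for signatures without constants.

\subsection*{Preservation of termination}

We call a binary relation $Q$ on terms \emph{safe} if ${\to}\cup Q$ terminates for every terminating rewrite relation $\to$. We call it \emph{stable}, or fully invariant, if it is closed under substitution. We write $s\sub t$ if $t$ is a proper subterm of $s$. We write $s\enc t$ if $s$ \emph{encompasses} $t$, that is, if some subterm of $s$ is an instance of $t$, and we denote the strict part of $\enc$ by $\succ$. The problem has two parts.
\begin{enumerate}[{\bf i)}]
\item Is $\sub$ maximal among the stable safe relations?
\item Is $\succ$ maximal among the safe relations?
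\end{enumerate}
The second question is meant up to renaming of variables, since one can always well-order the variants of a term. So we say that \emph{encompassment is maximal} if every safe relation containing $\succ$ is contained in $\enc$.

As an example, take the signature made of two constants $a,b$ and a ternary symbol $h$, and set
\[
t=h(a,b,h(x_1,x_2,x_3)),\qquad
s=h\bigl(\,h(z,b,h(z,z,z)),\ h(a,z,h(z,z,z)),\ h(a,b,z)\,\bigr).
\]
Neither term encompasses the other. A rule with left-hand side $t$ does not apply to $s$, so that a step from $t$ cannot be matched by a step from $s$. However, each ground instance of $s$ encompasses $t$, as one sees by considering the root of the value of $z$. We will see that this makes ${\succ}\cup\{(s,t)\}$ safe.

\subsection*{Organisation and main results}

\subsubsection*{Single rules}

Section~\ref{S:Prelim} fixes the terminology and reduces both questions to the termination of single rules. A pair $(s,t)$ is excluded from a safe relation by a terminating rule that leads from $t$ back to $s$.

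\subsubsection*{Stable relations}

Section~\ref{S:Stable} answers the first question. Signatures with a constant are treated by passing to ground instances. For the others, we construct a term with one variable that behaves as a constant with regard to a given rule. We write $\hg(t)$ for the height of $t$.

\begin{quote}
\textbf{Theorem~\ref{T:Stable}.}
\emph{Over every signature there is a greatest stable safe relation. It is $\sub$, unless the signature has exactly one constant and at least one other symbol. In that case it is}
\[
{\sub}\ \cup\ \{(s,t)\mid t\in U,\ \hg(s)>\hg(t)\},
\]
\emph{where $U$ is the set of ground terms that occur in all sufficiently high ground terms.}
\end{quote}
The set $U$ is listed in Lemma~\ref{L:Unavoidable}.

\subsubsection*{Extensions of encompassment}

Section~\ref{S:Enc} answers the second question.

\begin{quote}
\textbf{Theorem~\ref{T:Enc}.}
\emph{Encompassment fails to be maximal if, and only if, the signature
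\begin{enumerate}[{\bf i)}]
\item has exactly one constant and at least one other symbol, or
\item is finite and has a symbol of arity at least two, or
\item consists of exactly two symbols, both unary.
\end{enumerate}}
\end{quote}

We then find what replaces it. We write $s\enc_g t$ if every ground instance of $s$ encompasses $t$. This is the one-pattern case of ground reducibility, a notion from inductive theorem proving~\cite{JK89}.

\begin{quote}
\textbf{Theorem~\ref{T:Ground}.}
\emph{Over a signature with a constant, a relation containing $\succ$ is safe if, and only if, it terminates and is contained in $\enc_g$.}
\end{quote}

\subsection*{Outlook}

For signatures without constants, Theorem~\ref{T:Enc} decides whether encompassment can be extended, but we do not describe its maximal extensions when it can. The extensions that we construct there come from rules that loop whatever padding is put around their right-hand sides. It would be of interest to know whether this property is decidable.

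\section{Preliminaries on termination}\label{S:Prelim}

We first recall the notions on terms that we need, referring to~\cite{BN98} for details. We then collect some facts on single rules and relate them to safety.

\subsection{Terms and rewrite relations}

\subsubsection{Terms}

A \emph{signature} $\F$ is a set of symbols of finite arities. It may be infinite. It is \emph{monadic} if all arities are at most one. Terms are built from $\F$ and a countably infinite set of variables. The set of variables of $t$ is $\Var(t)$, and $t$ is \emph{ground} if this set is empty. Variables and constants have height $0$. We denote by $\lin(t)$ the term obtained by replacing the variable occurrences of $t$ by pairwise distinct fresh variables. A \emph{ground substitution} sends every variable to a ground term.

\subsubsection{Rewrite relations}

A \emph{rewrite relation} is a relation on terms closed under contexts and substitutions. A relation \emph{terminates} if it has no infinite chain. A \emph{rule} $l\to r$ is any pair of terms, and we say that it terminates if the rewrite relation that it generates does.

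\subsubsection{Encompassment}\label{SSS:Enc}

The relation $\enc$ is a preorder. Two terms encompass each other exactly when they are \emph{variants}, that is, equal up to renaming. A term encompasses only finitely many terms up to renaming, so $\succ$ terminates. For every rewrite relation $\to$ we have
\begin{equation}\label{E:Comm}
{\enc}\cdot{\to}\ \subseteq\ {\to}\cdot{\enc},
\qquad\text{and hence}\qquad
({\to}\cup{\enc})^*\ \subseteq\ {\to^*}\cdot{\enc}.
\end{equation}
Indeed, if $s=C[t\sigma]$ and $t\to t'$, then $s\to C[t'\sigma]\enc t'$. An infinite chain of ${\to}\cup{\succ}$ has infinitely many $\to$-steps, and~\eqref{E:Comm} turns it into an infinite chain of $\to$. Thus $\succ$ is safe, and so is its subrelation $\sub$.

\subsection{Termination of single rules}

\subsubsection{Loops}\label{SSS:Loops}

We use the following three facts.
\begin{enumerate}[{\bf i)}]
\item If $\to$ is a terminating rewrite relation and $l\to^+r$, then the rule $l\to r$ terminates, since the relation that it generates is contained in $\to^+$.
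\item Suppose that every member of a non-empty set $S$ of terms rewrites, in one or more steps, to a term having a subterm in $S$. Then the rewrite relation does not terminate.
\item If $l\to r$ terminates, then $r$ does not encompass $l$, and $\Var(r)\subseteq\Var(l)$. This follows from {\bf ii)}. For the first assertion, take for $S$ the set of instances of $l$. For the second one, take $S=\{l\}$ and substitute $l$ for an extra variable of $r$.
\end{enumerate}

\subsubsection{Inert right-hand sides}

The next lemma is a known criterion. It is the simplest case of the dependency pair method~\cite{AG00}, and we include its short proof.

\begin{lem}\label{L:Inert}
Let $l\to r$ be a rule such that $l$ is not a variable and $\Var(r)\subseteq\Var(l)$. If no non-variable subterm of $\lin(r)$ has a common instance with $l$, then the rule terminates.
\end{lem}
\begin{proof}
Otherwise, take a smallest term that starts an infinite reduction. Its arguments terminate, so the reduction has a first step $l\theta\to r\theta$ at the root, and the arguments of $l\theta$ terminate. Hence $x\theta$ terminates for all $x\in\Var(l)$. By hypothesis, every step from an instance of $\lin(r)$ takes place inside the value of one of its variables, and yields another instance of $\lin(r)$. Thus $r\theta$ terminates, a contradiction.
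\end{proof}

In particular, $l\to r$ terminates whenever $r$ is ground and does not encompass $l$.

\subsubsection{Adding a pair}

Two terms are \emph{incomparable} if neither encompasses the other.

\begin{lem}\label{L:Pair}
Let $s$ and $t$ be terms.
\begin{enumerate}[{\bf i)}]
\item If some terminating rule $t\to u$ satisfies $u=s$ or $u\succ s$, then no safe relation contains both $\succ$ and $(s,t)$.
\item Suppose that $s$ and $t$ are incomparable, and that no terminating rule $t\to u$ satisfies $u\enc s$. Let $P$ be the set of pairs made of a variant of $s$ and a variant of $t$. Then ${\succ}\cup P$ is safe.
\end{enumerate}
\end{lem}
\begin{proof}
In {\bf i)}, the terms $s$, $t$ and $u$ form a cycle.

For {\bf ii)}, let $\to$ be a terminating rewrite relation. Since $\succ$ is safe, an infinite chain of ${\to}\cup{\succ}\cup P$ has infinitely many $P$-steps. Between two consecutive ones, a chain of ${\to}\cup{\succ}$ leads from a variant of $t$ to a variant of $s$. By~\eqref{E:Comm}, we have $t\to^*u\enc s$ for some $u$. As $t$ does not encompass $s$, we have $t\to^+u$. So the rule $t\to u$ terminates, contrary to the hypothesis.
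\end{proof}

\subsubsection{Remark}

The same argument shows that, for $s\neq t$, the relation $\{(s,t)\}$ is safe if, and only if, the rule $t\to s$ does not terminate. For distinct variables $x$ and $y$, both $\{(x,y)\}$ and $\{(y,x)\}$ are therefore safe. If $a$ is a constant, then $\{(x,a)\}$ is safe although $a\succ x$. So there is never a greatest safe relation, and the second question is one of maximality only.

\section{The greatest stable safe relation}\label{S:Stable}

We first treat signatures with a constant, and then reduce the remaining case to ground terms over an enlarged signature.

\subsection{Signatures with a constant}

\subsubsection{Ground subterms}

Suppose that $\F$ has a constant. We write $s\sub_g t$ if $s\sigma\sub t\sigma$ for every ground substitution $\sigma$.

\begin{prop}\label{P:GroundSub}
If $\F$ has a constant, then $\sub_g$ is the greatest stable safe relation.
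\end{prop}
\begin{proof}
The relation $\sub_g$ is stable by definition. Substituting one constant for all variables sends a chain of ${\to}\cup{\sub_g}$ to a chain of ${\to}\cup{\sub}$. Hence $\sub_g$ is safe.

Let $Q$ be stable and safe, let $(s,t)\in Q$, and let $\sigma$ be ground. Then $(s\sigma,t\sigma)\in Q$, so $s\sigma\neq t\sigma$. If $t\sigma$ were not a subterm of $s\sigma$, the rule $t\sigma\to s\sigma$ would terminate by Lemma~\ref{L:Inert}, and would form a cycle with $Q$. Hence $s\sigma\sub t\sigma$.
\end{proof}

\subsubsection{Separating substitutions}

To compare $\sub_g$ with $\sub$, we begin with the pairs whose second term has a variable.

\begin{lem}\label{L:Separate}
Consider a signature with a constant and a non-constant symbol. If $t$ is not ground and is not a subterm of $s$, then there is a ground substitution $\sigma$ such that $t\sigma$ is neither a constant nor a subterm of $s\sigma$.
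\end{lem}
\begin{proof}
Let $N$ exceed the heights of $s$ and $t$. Enumerate their variables as $x_1,\dots,x_k$, with $x_k\in\Var(t)$, and choose $x_i\sigma$ ground of height $iN$.

Let $w$ be a term of height less than $N$ over these variables. If $w$ is ground, then $\hg(w\sigma)<N$. Otherwise, let $j$ be the largest index of a variable in $w$. Then $jN\leq\hg(w\sigma)<(j+1)N$, with equality on the left only for $w=x_j$. Thus $w\sigma=x_i\sigma$ implies $w=x_i$. By induction on terms, it follows that $\sigma$ is injective on the terms of height less than $N$ over $x_1,\dots,x_k$.

A subterm of $s\sigma$ is either a proper subterm of some $x_i\sigma$, or has the form $w\sigma$ for a subterm $w$ of $s$. In the first case its height is less than $kN\leq\hg(t\sigma)$. In the second case it differs from $t\sigma$ by injectivity.
\end{proof}

\subsubsection{Unavoidable terms}

Suppose that $\F$ has a constant and a non-constant symbol. Let $U$ be the set of ground terms that are subterms of all sufficiently high ground terms.

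\begin{lem}\label{L:Unavoidable}
If $\F$ has at least two constants, then $U$ is empty. If $a$ is its only constant, then
\begin{enumerate}[{\bf i)}]
\item $U=\{a\}$ when $\F$ has at least two non-constant symbols,
\item $U=\{a,f(a,\dots,a)\}$ when $\F=\{a,f\}$ and $f$ has arity at least two,
\item $U$ is the set of all ground terms when $\F=\{a,f\}$ and $f$ is unary.
\end{enumerate}
In all cases, $s\sub_g t$ holds if, and only if, either $s\sub t$, or $t\in U$ and $\hg(s)>\hg(t)$.
\end{lem}
\begin{proof}
A term containing a constant $a$ does not occur in terms whose only leaf symbol is another constant. A term containing a non-constant symbol $f$ does not occur in terms built from a constant and another non-constant symbol. In case {\bf ii)}, a term of height at least two has a node whose $i$-th argument has root $f$, for some $i$. It does not occur in the combs that grow along one argument $j\neq i$ and have $a$ in all other arguments. So $U$ contains only the listed terms. Conversely, each listed term is a proper subterm of every ground term of greater height. This proves the description of $U$, and the ``if'' part of the last assertion.

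Suppose now that $s\sub_g t$ holds but $s\sub t$ does not. As $s\neq t$, the term $t$ is not a subterm of $s$, and it is ground by Lemma~\ref{L:Separate}. Substituting a constant for all variables gives $\hg(s)>\hg(t)$. If $t\notin U$, choose a ground term $v$ higher than $t$ in which $t$ does not occur, and let $\sigma$ send every variable to $v$. A subterm of $s\sigma$ is a subterm of $s$, is a subterm of $v$, or contains $v$. None of these equals $t$, a contradiction.
\end{proof}

\subsection{Signatures without constants}

\subsubsection{Semantic labelling}\label{SSS:Label}

We recall Zantema's theorem~\cite{Zan95}. Let $A$ be a non-empty $\F$-algebra in which the two sides of a rule have the same value under every assignment. For each symbol $f$ of arity $n$, choose a labelling function defined on $A^n$. Given an assignment $\alpha$, label each node of a term by applying this function to the values of its arguments. Then the rule terminates if, and only if, the system of all its labelled versions, with $\alpha$ ranging over the assignments, terminates.

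\subsubsection{Simulating a constant}

Let $\F$ be a non-empty signature without constants, and let $e$ be a new constant. For a ground term $w$ over $\F\cup\{e\}$ and a term $K$ over $\F$, we denote by $w[K]$ the result of replacing every occurrence of $e$ by $K$.

\begin{prop}\label{P:Simulate}
Let $L$ and $R$ be ground terms over $\F\cup\{e\}$ such that $L\neq e$ and $L$ is not a subterm of $R$. Then there is a term $K$ over $\F$ such that the rule $L[K]\to R[K]$ terminates.
\end{prop}
\begin{proof}
If $R$ is a subterm of $L$, it is a proper one. We then take for $K$ a variable, and each step decreases the size of terms. So we assume that neither term is a subterm of the other. In particular, $\F$ is not reduced to one unary symbol. If $\F$ has a symbol $h$ of arity at least two, we set $g=h$. Otherwise, we choose two distinct unary symbols $h$ and $g$.

Let $A$ be the set of ground terms over $\F\cup\{e\}$. For $f\in\F$ and a tuple $\bar u$ of elements of $A$, we set
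\[
f^\circ(\bar u)=
\begin{cases}
R&\text{if } f(\bar u)=L,\\
f(\bar u)&\text{otherwise.}
\end{cases}
\]
We write $D(y)=g(y,\dots,y)$ and $d(u)=g^\circ(u,\dots,u)$. Let $N$ exceed the heights of $L$ and $R$, and let $m=2N$. We claim that, for all $u\in A$,
\begin{equation}\label{E:High}
\hg(d^m(u))\geq N\qquad\text{and}\qquad d^m(u)\neq u.
\end{equation}
If $D^i(u)\neq L$ for $1\leq i\leq m$, then $d^m(u)=D^m(u)$ has height $\hg(u)+m$, and the claim holds. Otherwise $D^i(u)=L$ for exactly one such $i$, and both $i$ and $\hg(u)$ are less than $N$. Then $d^i(u)=R$. No term $D^j(R)$ equals $L$, since $R$ is not a subterm of $L$. Thus $d^m(u)=D^{m-i}(R)$ has height greater than $N$, which proves~\eqref{E:High}.

We define the term $K$, and a set $Z$ of argument tuples for $h$, by
\begin{align*}
K&=h(x,D^m(x),\dots,D^m(x)), & Z&=\{(u,d^m(u),\dots,d^m(u))\mid u\in A\} &&\text{if } h=g,\\
K&=h(D^m(x)), & Z&=\{(d^m(u))\mid u\in A\} &&\text{if } h\neq g.
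\end{align*}
We make $A$ an $\F$-algebra by setting $h^A(\bar u)=e$ for $\bar u\in Z$, and $f^A(\bar u)=f^\circ(\bar u)$ in all other cases.

When $h=g$, no tuple of $Z$ has all its entries equal, by~\eqref{E:High}. So in both cases $g^A(u,\dots,u)=d(u)$, and $K$ has the value $e$ under every assignment. Again by~\eqref{E:High}, no tuple of $Z$ is the tuple of arguments of a subterm of $L$ or $R$. By induction on $w$, the term $w[K]$ thus has the value $w$ whenever $w$ is a subterm of $R$ or a proper subterm of $L$. It follows that both $L[K]$ and $R[K]$ have the value $R$. Hence the theorem recalled in~\eqref{SSS:Label} applies.

Write $L=f_0(L_1,\dots,L_n)$. We label an occurrence of $f_0$ by $1$ if its arguments have the values $L_1,\dots,L_n$, and we label all other nodes by $0$. Fix an assignment, and let $K'$ be the labelled version of $K$. The labelled left-hand side has root $f_0^1$. It contains $K'$ as a proper subterm, since $L\neq e$ and all leaves of $L$ are $e$. The labelled right-hand side is built from copies of $K'$ using only symbols labelled by $0$, since $L$ is not a subterm of $R$. So every labelled rule decreases in the recursive path order~\cite{Der82} whose precedence puts $f_0^1$ above all other symbols. This order is well-founded, which concludes the proof.
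\end{proof}

\subsection{The first question}

\begin{thm}\label{T:Stable}
Over every signature there is a greatest stable safe relation. It is $\sub$, unless the signature has exactly one constant and at least one other symbol. In that case it is the strictly larger relation
\[
{\sub}\ \cup\ \{(s,t)\mid t\in U,\ \hg(s)>\hg(t)\}.
\]
\end{thm}
\begin{proof}
Suppose that $\F$ has a constant. If it has no non-constant symbol, then $\sub_g$ and $\sub$ are both empty, and we conclude by Proposition~\ref{P:GroundSub}. Otherwise, the statement follows from that proposition and Lemma~\ref{L:Unavoidable}. When $a$ is the only constant and $f$ is another symbol, the pair $(f(x,\dots,x),a)$ shows that the inclusion of $\sub$ is strict.

Suppose that $\F$ has no constant. Let $Q$ be stable and safe, and let $(s,t)\in Q$. The signature is not empty, since otherwise an instance of $(s,t)$ would be a pair $(x,x)$. Assume that $t$ is not a proper subterm of $s$. As $s\neq t$, Lemma~\ref{L:Separate} applies over $\F\cup\{e\}$. It gives a ground substitution $\sigma$ such that $L=t\sigma$ and $R=s\sigma$ satisfy the hypotheses of Proposition~\ref{P:Simulate}. Hence some rule $L[K]\to R[K]$ over $\F$ terminates. But $(R[K],L[K])$ is an instance of $(s,t)$, so it belongs to $Q$. This cycle contradicts the safety of $Q$.
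\end{proof}

\section{Safe extensions of encompassment}\label{S:Enc}

A safe relation containing $\succ$ has no pair $(s,t)$ with $t\succ s$. So encompassment is maximal if, and only if, no incomparable pair can be added to it. We first construct such pairs, then show that there are none for the remaining signatures, and finally describe the maximal extensions. Over a monadic signature, we write terms as $w(x)$ or $w(a)$, where $w$ is a word of unary symbols.

\subsection{Proper extensions}

\begin{prop}\label{P:Negative}
Suppose that $\F$
\begin{enumerate}[{\bf i)}]
\item has exactly one constant and at least one other symbol, or
\item is finite and has a symbol of arity at least two, or
\item consists of exactly two symbols, both unary.
\end{enumerate}
Then there are incomparable terms $s$ and $t$ such that no terminating rule $t\to u$ satisfies $u\enc s$.
\end{prop}
\begin{proof}
In each case we define $s$ and $t$, assume that $t\to u$ terminates with $u\enc s$, and derive a contradiction. By~\eqref{SSS:Loops}, we have $\Var(u)\subseteq\Var(t)$, and $u$ does not encompass $t$.

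\medskip
\noindent{\bf Case i).} Let $t$ be the constant $a$, and let $s=f(x,\dots,x)$ for another symbol $f$. Then $u$ is ground, so it contains $a$, a contradiction.

\medskip
\noindent{\bf Case ii).} Let $h$ have arity at least two. Suppose first that $\F=\{h\}$. Take $t=h(x,\dots,x)$, and let $s$ be a linear term with two occurrences of $h$. These terms are incomparable. The term $u$ is not a variable and all its leaves are $x$. So it contains $t$, a contradiction.

Suppose now that $\F=\{g_1,\dots,g_k\}$, with $k\geq2$ and $g_1\neq h$. In the following definitions, every argument that is not displayed is a new variable:
\[
c_i=g_i(\dots),\qquad b_1=h(\dots),\qquad b_j=h(b_{j-1},c_j,\dots)\ \text{ for } 2\leq j\leq k,\qquad t=h(c_1,b_k,\dots).
\]
Thus $t$ is linear and contains $c_1,\dots,c_k$ at disjoint positions. Let $z$ be a further variable. Let $t_i$ be obtained from $t$ by replacing this occurrence of $c_i$ by $z$, and each remaining variable by $g_i(z,\dots,z)$. We set
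\[
s_1=t_1,\qquad s_j=h(s_{j-1},t_j,z,\dots,z)\ \text{ for } 2\leq j\leq k,\qquad s=s_k.
\]

The term $s$ has more occurrences of symbols than $t$, so $t$ does not encompass $s$. Conversely, an instance of $t$ has root $h$, its first argument has root $g_1$, and its second argument has root $h$. The subterms of $s$ with root $h$ are of three kinds.
\begin{itemize}
\item The terms $s_j$ and the images of the terms $b_j$, for $j\geq2$. Their first argument has root $h$.
\item The images of $b_1$, the images of $c_j$ for $g_j=h$, and the term $h(z,\dots,z)$. Their arguments are all equal.
\item The terms $t_i$. They have a variable at a position where $t$ has the symbol $g_i$.
\end{itemize}
None of these is an instance of $t$. Hence $s$ and $t$ are incomparable.

By linearity of $t$, we have the following property.
\begin{quote}
$(\ast)$ If $z\tau$ has root $g_i$, then $t_i\tau=t\theta$ for a substitution $\theta$ that sends every variable of $t$ outside $c_i$ to a term with root $g_i$.
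\end{quote}
Let $s\sigma$ be a subterm of $u$. If $z\sigma$ were not a variable, then $u$ would encompass $t$ by~$(\ast)$. So $z\sigma$ is a variable $y$ of $t$. Since $k\geq2$, we can choose $i$ such that $y$ does not occur in $c_i$. Let $S$ be the non-empty set of terms $t\theta$ such that $y\theta$ has root $g_i$. Such a term rewrites to $u\theta$. This term contains $t_i\sigma\theta$, which belongs to $S$ by~$(\ast)$. By~\eqref{SSS:Loops}, the rule does not terminate.

\medskip
\noindent{\bf Case iii).} Let $\F=\{f,g\}$, and take the incomparable terms $t=fg(x)$ and $s=ggff(x)$. The word of $u$ has the factor $ggff$ but not the factor $fg$. So it is $g^if^j$ with $i,j\geq2$. These rules are known not to terminate, see~\cite{ZG00}. Explicitly, we have
\[
fgg\ \to\ g^if^jg\ \to\ g^if^{j-1}g^if^j,
\]
and the last word has the factor $fgg$.
\end{proof}

\subsection{The second question}

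\begin{thm}\label{T:Enc}
Encompassment fails to be maximal if, and only if, the signature is of one of the three kinds listed in Proposition~\ref{P:Negative}.
\end{thm}
\begin{proof}
For these signatures, Proposition~\ref{P:Negative} and Lemma~\ref{L:Pair}~{\bf ii)} give a safe relation that contains $\succ$ and an incomparable pair.

Suppose that $\F$ is of none of these kinds. If $\F$ is empty, or consists of one symbol of arity at most one, there are no incomparable terms. Three cases remain. In each of them, we consider incomparable terms $s$ and $t$, so that $t$ is not a variable. We construct a term $u$, with $u=s$ or $u\succ s$, such that $t\to u$ satisfies the hypotheses of Lemma~\ref{L:Inert}. The theorem then follows from Lemma~\ref{L:Pair}~{\bf i)}.

\medskip
\noindent\emph{The signature is infinite, and its number of constants is not one.}
If $\F$ has constants, let $w$ be a constant different from $t$. Otherwise, let $w$ be a variable of $t$. Let $x_1,\dots,x_k$ be the variables of $s$, and choose distinct symbols $g_1,\dots,g_k$ that occur in none of $s$, $t$ and $w$. Let $u$ be obtained from $s$ by substituting $g_i(w,\dots,w)$ for each $x_i$.

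A term with root $g_i$ has no common instance with $t$, and neither has $w$ when it is a constant. The other non-variable subterms of $\lin(u)$ lie at non-variable positions of $s$. Suppose that the one at position $p$ has an instance of the form $t\theta$. Let $\varphi$ be the map on terms that replaces each outermost subterm with root in $\{g_1,\dots,g_k\}$ by the variable $x_i$ corresponding to that root. Then $\varphi(t\theta)=s|_p$. Since no $g_i$ occurs in $t$, the term $\varphi(t\theta)$ is also an instance of $t$. Hence $s\enc t$, a contradiction.

\medskip
\noindent\emph{The signature is monadic and has at least two constants.}
If $s$ is ground, take $u=s$. Otherwise, write $s=w(y)$. The term $t$ contains at most one constant, so there is a constant $b$ that does not occur in it. Take $u=w(b)$. If $u$ encompassed $t$, then $t$ would have the form $v(x)$ for a factor $v$ of $w$, and $s$ would encompass $t$. So $u$ is ground and does not encompass $t$.

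\medskip
\noindent\emph{The signature consists of at least three unary symbols.}
Write $t=v(x)$ and $s=w(y)$. The word $v$ has length $n\geq1$ and is not a factor of $w$. Choose a letter $c$ different from the first and from the last letter of $v$, and take $u=wc^n(x)$. Two terms $v(x)$ and $v'(x')$ have a common instance only if one of the words $v$, $v'$ is a prefix of the other. Let $v'$ be a non-empty suffix of $wc^n$. If it starts in $c^n$, its first letter differs from that of $v$. Otherwise it is longer than $v$. Its prefix of length $n$ is then a factor of $w$ or ends with $c$, and so differs from $v$.
\end{proof}

\subsection{Maximal extensions}

\subsubsection{Ground encompassment}

Suppose that $\F$ has a constant. Recall that $s\enc_g t$ means that every ground instance of $s$ encompasses $t$. This is a preorder containing $\enc$. We denote its strict part by $\succ_g$ and its equivalence by $\approx_g$.

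The relation $\succ_g$ terminates. Indeed, all terms of a chain starting from $s$ are encompassed by one fixed ground instance of $s$, so they are finite in number up to renaming.

\begin{thm}\label{T:Ground}
Suppose that $\F$ has a constant. A relation containing $\succ$ is safe if, and only if, it terminates and is contained in $\enc_g$.

The maximal safe relations containing $\succ$ are exactly the relations ${\succ_g}\cup W$, where $W\subseteq{\approx_g}$ restricts on each class of $\approx_g$ to a terminating strict total order extending $\succ$. Every safe relation containing $\succ$ is contained in one of them.
\end{thm}
\begin{proof}
Let $Q$ be safe and contain $\succ$. It terminates, since the empty relation is a terminating rewrite relation. Let $(s,t)\in Q$, and suppose that some ground instance $u$ of $s$ does not encompass $t$. The rule $t\to u$ terminates by Lemma~\ref{L:Inert}, and we have $u=s$ or $u\succ s$. This contradicts Lemma~\ref{L:Pair}~{\bf i)}. Hence $Q\subseteq{\enc_g}$.

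Conversely, let $Q\subseteq{\enc_g}$ terminate, and let $\to$ be a terminating rewrite relation. As $\sub$ is safe, there is an ordinal-valued function $\rho$ on terms that decreases strictly along ${\to}\cup{\sub}$. We set
\[
\mu(t)=\min\{\rho(t\sigma)\mid\sigma\text{ is a ground substitution}\}.
\]
Let $s$ be a term, and let $\sigma$ attain $\mu(s)$. If $s\to t$, then $s\sigma\to t\sigma$, so $\mu(s)>\mu(t)$. If $s\enc_g t$, then some ground instance of $t$ is a subterm of $s\sigma$, so $\mu(s)\geq\mu(t)$. A chain of ${\to}\cup Q$ therefore has finitely many $\to$-steps, and it is finite because $Q$ terminates. Thus $Q$ is safe.

A relation ${\succ_g}\cup W$ as in the statement lies between $\succ$ and $\enc_g$. It terminates, since a chain changes class finitely often and has finitely many steps in each class. So it is safe. Any other pair of $\enc_g$ lies within one class and closes a cycle with $W$, which proves maximality. Finally, let $Q$ be any safe relation containing $\succ$. Its restriction to each class terminates, and so extends to a terminating strict total order on that class. For the union $W$ of these orders, we have $Q\subseteq{\succ_g}\cup W$.
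\end{proof}

\subsubsection{Remarks}

Over a finite signature, the relation $\enc_g$ is decidable, because ground reducibility is~\cite{Pla85,KNZ87}.

Each time we excluded a pair, the witness was a single terminating rule. Theorems~\ref{T:Stable}, \ref{T:Enc} and~\ref{T:Ground} thus remain true if safety is required only with respect to finite rewriting systems, or even one-rule systems.

Finally, one may read Jouannaud's problem with an unlimited supply of fresh constants. The signature is then infinite and has at least two constants, and both questions have a positive answer.

\begin{thebibliography}{KNZ87}

\bibitem[AG00]{AG00}
T.~Arts and J.~Giesl.
Termination of term rewriting using dependency pairs.
\emph{Theoretical Computer Science}, 236:133--178, 2000.

\bibitem[BD86]{BD86}
L.~Bachmair and N.~Dershowitz.
Commutation, transformation, and termination.
In \emph{8th International Conference on Automated Deduction}, LNCS 230, pages 5--20. Springer, 1986.

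\bibitem[BN98]{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem[Der82]{Der82}
N.~Dershowitz.
Orderings for term-rewriting systems.
\emph{Theoretical Computer Science}, 17:279--301, 1982.

\bibitem[DJ90]{DJ90}
N.~Dershowitz and J.-P.~Jouannaud.
Rewrite systems.
In \emph{Handbook of Theoretical Computer Science}, volume~B, pages 243--320. Elsevier, 1990.

\bibitem[DJK91]{DJK91}
N.~Dershowitz, J.-P.~Jouannaud and J.~W.~Klop.
Open problems in rewriting.
In \emph{Rewriting Techniques and Applications}, LNCS 488, pages 445--456. Springer, 1991.
Continued as \emph{The RTA List of Open Problems}.

\bibitem[DK98]{DK98}
H.~Doornbos and B.~von Karger.
On the union of well-founded relations.
\emph{Logic Journal of the IGPL}, 6:195--201, 1998.

\bibitem[JK89]{JK89}
J.-P.~Jouannaud and E.~Kounalis.
Automatic proofs by induction in theories without constructors.
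\emph{Information and Computation}, 82:1--33, 1989.

\bibitem[KNZ87]{KNZ87}
D.~Kapur, P.~Narendran and H.~Zhang.
On sufficient-completeness and related properties of term rewriting systems.
\emph{Acta Informatica}, 24:395--415, 1987.

\bibitem[Pla85]{Pla85}
D.~A.~Plaisted.
Semantic confluence tests and completion methods.
\emph{Information and Control}, 65:182--215, 1985.

\bibitem[Str06]{Str06}
G.~Struth.
Abstract abstract reduction.
\emph{Journal of Logic and Algebraic Programming}, 66:239--270, 2006.

\bibitem[Zan95]{Zan95}
H.~Zantema.
Termination of term rewriting by semantic labelling.
\emph{Fundamenta Informaticae}, 24:89--105, 1995.

\bibitem[ZG00]{ZG00}
H.~Zantema and A.~Geser.
A complete characterization of termination of $0^p1^q\to1^r0^s$.
\emph{Applicable Algebra in Engineering, Communication and Computing}, 11:1--25, 2000.

\end{thebibliography}

\end{document}
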